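\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\BiM}{\mathsf{BiM}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\CF}{\mathcal{C}_F}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wT}{\widehat{T}}
\newcommand{\wS}{\widehat{\mathcal{S}}}
\newcommand{\wh}{\widehat{h}}
\newcommand{\be}{\bar{\eta}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}[1]{\langle #1\rangle}

\begin{document}
\title{Quantifiers on languages and arbitrary monads}
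\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gehrke, Petri\c{s}an and Reggio extended finitary commutative monads to
Boolean spaces with internal monoids, and proved a Reutenauer-type theorem
for finite commutative semirings and length preserving morphisms. We
determine the exact range of both results. A monad yields recognisers if, and
only if, each of its operations depends on finitely many arguments in each
finite algebra. Commutativity is needed precisely for the resulting functor
to be a monad. We then prove a Reutenauer-type theorem for all semirings and
all morphisms, with the profinite monad replaced by any monad on Boolean
spaces that can play its r\^ole. The counting quantifiers which arise are
identified, and majority is never among them.
\end{abstract}

\section{Introduction}
In logic on words, classes of languages are built by adding layers of
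quantifiers, and one looks for constructions on recognisers which have the
same effect. For regular languages these are power monoids, Sch\"utzenberger
products and block products. A theorem saying that such a construction
recognises nothing beyond the intended languages is said to be of Reutenauer
type, after~\cite{Reut}. Outside the regular setting, finite monoids are
replaced by \emph{Boolean spaces with internal monoids}, or
BiMs~\cite{GPR16}.

\subsection{Monads and recognisers}
Gehrke, Petri\c{s}an and Reggio~\cite{GPR} obtained constructions on BiMs
from monads. Every monad $T$ on sets has a profinite counterpart $\wT$ on
Boolean spaces. Their first main result \cite[Theorem~3.4]{GPR} is that
$(X,M)\mapsto(\wT X,TM)$ is a monad on BiMs when $T$ is \emph{finitary} and
\emph{commutative}. For the monad $\Sm$ of semimodules over a semiring $S$,
they derive a BiM $(\wS X\times X,\Sm M\times M)$ which mirrors counting
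in~$S$. Their second main result \cite[Theorem~6.12]{GPR} describes the
languages it recognises, provided $S$ is \emph{finite} and \emph{commutative}
and only \emph{length preserving} morphisms are used. In this article we find
out, for each of these hypotheses, what happens without it.

\subsection{Related work}
Reggio~\cite{Reggio} represents $\wS X$ by measures for every finite semiring.
Borlido and Gehrke~\cite{BG1} describe the languages recognised by the
Vietoris space of a recogniser, which corresponds to the finite powerset
monad. In~\cite{BG2} they leave monads aside and construct semidirect
products of BiMs for a very general class of quantifiers, including majority,
within a framework based on length preserving morphisms.
Corollary~\ref{c:majority} shows that a monad on Boolean spaces could not have
been used for that purpose. The link between commutativity of a monad and its
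compatibility with products is due to Kock~\cite{Kock}. Monoids of Kleisli
endomorphisms are familiar from automata with effects, see
e.g.~\cite{LMUW}, and free Stone topological algebras were studied by Almeida
and Kl\'ima~\cite{AK}.

\subsection{Contributions}
Section~\ref{s:lift} gives necessary and sufficient conditions for the
extension to BiMs, assuming only that $M$ acts on $TM$ by translations, as it
does in~\cite{GPR}. The pair $(\wT X,TM)$ is always a BiM if, and only if,
every operation of $T$ is continuous on every finite $T$-algebra. This covers
all finitary monads, commutative or not, and some infinitary ones. We get a
monad on BiMs if, and only if, $T$ is in addition commutative. In
Section~\ref{s:trans} we characterise the languages recognised by these BiMs
and by their matrix versions. The non-commutative case adds real power: a
single application of the free monoid monad to $\Z_2$ recognises all regular
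languages.

Section~\ref{s:reut} contains the Reutenauer-type theorem for arbitrary
semirings and arbitrary morphisms (Theorem~\ref{t:reut}). It holds for every
monad on Boolean spaces extending $\Sm$ for which the construction yields
BiMs. We compute the quantifiers obtained in this way
(Theorem~\ref{t:which}). Finally, we show that restricting to length
preserving morphisms is harmless for all non-trivial BiMs exactly when these
quantifiers are purely modular (Theorem~\ref{t:lp}).

\section{Preliminaries}
\subsection{Logic on words}
Alphabets are finite, and $A\times2$ is identified with
$A\cup\{a'\mid a\in A\}$. For $w=w_1\cdots w_n\in A^*$, we write $w^0$ for $w$
regarded as a word over $A\times 2$, and $w^{(i)}$ for the result of replacing
$w_i$ by $w_i'$ in it. Given $L\subseteq(A\times2)^*$, $P\subseteq\N$ and
$a\in A$, put
\begin{align*}
\Qu_P(L)&=\{w\in A^*\mid \#\{i\mid w^{(i)}\in L\}\in P\},\\
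\Qu^a_P(L)&=\{w\in A^*\mid \#\{i\mid w_i=a\text{ and }w^{(i)}\in L\}\in P\}.
\end{align*}
The quantifier attached in~\cite{GPR} to an element $k$ of a semiring $S$ is
$\Qu_P$ for $P=\{n\mid n\cdot1_S=k\}$.

For $t\ge0$ and $p\ge1$, let $n\equiv_{t,p}n'$ mean that either $n=n'$, or
$n,n'\ge t$ and $n\equiv n'\pmod p$. The kernel of any morphism from $(\N,+)$
to a finite monoid has this form.

\subsection{Boolean spaces with internal monoids}
A \emph{BiM} $(X,M)$ consists of a Boolean space $X$, a monoid $M$ and a map
$h\colon M\to X$ with dense image, subject to the following condition. For
each $m\in M$ there are continuous maps $x\mapsto mx$ and $x\mapsto xm$ on $X$
such that $m\,h(n)=h(mn)$ and $h(n)\,m=h(nm)$ for all $n\in M$. We then say
that the translations $l_m\colon n\mapsto mn$ and $r_m\colon n\mapsto nm$
\emph{extend} to $X$. A morphism in the category $\BiM$ is a continuous map
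together with a monoid morphism, compatible with the maps $h$.

A monoid morphism $\phi\colon A^*\to M$ \emph{recognises} the languages
$(h\phi)^{-1}(K)$ with $K\subseteq X$ clopen. A language is recognised by $X$
if it is recognised by some such $\phi$. A finite monoid is regarded as a
discrete BiM.

\subsection{Monads and operations}
Let $(T,\eta,\mu)$ be any monad on $\Set$. An element $t\in TI$ acts on each
$T$-algebra $(Y,\alpha)$ as the $I$-ary \emph{operation}
\[
t_Y\colon Y^I\to Y,\qquad y\mapsto t\ap{y_i}_{i\in I}:=\alpha(Ty(t)).
\]
Homomorphisms of $T$-algebras preserve all operations. In free algebras we
have $Tf(t)=t\ap{\eta(f(i))}_i$. The monad is \emph{commutative} if
\[
t\ap{s\ap{\eta(i,j)}_j}_i=s\ap{t\ap{\eta(i,j)}_i}_j\quad\text{in }T(I\times J)
\]
for all $t\in TI$ and $s\in TJ$. The same law then holds in all algebras.

\begin{definition}
The monad $T$ is \emph{finitely determined} if, for every $t\in TI$ and every
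finite $T$-algebra $Y$, the map $t_Y$ depends on only finitely many
coordinates. These coordinates may vary with $Y$.
\end{definition}
By compactness, this says that $t_Y$ is continuous for the product topology.
Every finitary monad is finitely determined.

\subsection{Boolean extensions}
\begin{definition}
A \emph{Boolean extension} of $T$ is a monad $(F,\be,\bmu)$ on Boolean spaces,
together with natural maps $\tau_X\colon TX\to FX$ of underlying sets which
have dense image and satisfy
\[
\tau_X\circ\eta_X=\be_X,\qquad
\tau_X\circ\mu_X=\bmu_X\circ\tau_{FX}\circ T\tau_X .
\]
\end{definition}
An $F$-algebra $(Z,\zeta)$ is then a $T$-algebra under $\zeta\circ\tau_Z$. The
maps $\tau_X$ and all morphisms of $F$-algebras are $T$-homomorphisms. In
particular, a continuous $g\colon X\to Z$ yields a continuous $T$-homomorphism
$g^\sharp=\zeta\circ Fg\colon FX\to Z$ with $g^\sharp\circ\be=g$.

We call $F$ \emph{continuous} if every operation $t_Z\colon Z^I\to Z$ is
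continuous on every $F$-algebra $Z$. It is enough to check this on the free
$F$-algebras, because $t_Z=\zeta\circ t_{FZ}\circ\be^I$.

The main example is the \emph{profinite monad} $\wT$ of~\cite{CAMU}. The space
$\wT X$ is the cofiltered limit of the finite $T$-algebras $Y$, indexed by the
continuous maps $f\colon X\to Y$. Let $p_f\colon\wT X\to Y$ be the
projections. Every clopen of $\wT X$ is the preimage of a subset under some
$p_f$. The monad structure is given by $p_f\circ\be=f$ and
$p_f\circ\bmu=p_{p_f}$, and $p_f\circ\tau_X$ is the homomorphism extending
$f$. These equations show that each $p_f$ is a $T$-homomorphism. For every
$T$, the monad $\wT$ is a Boolean extension; see \cite[Section~2.2]{Reggio},
where density is Lemma~2.9.

\begin{lemma}\label{l:prof}
The extension $\wT$ is continuous if, and only if, $T$ is finitely determined.
\end{lemma}
\begin{proof}
We have $p_f\circ t_{\wT X}=t_Y\circ p_f^I$, which gives one direction. For
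the other, note that $t_Y=p_{\id}\circ t_{\wT Y}\circ\be^I$ for every finite
$T$-algebra $Y$.
\end{proof}

A \emph{Stone $T$-algebra} is a $T$-algebra on a Boolean space with all
operations continuous. In such an algebra the closure of a subalgebra $E$ is a
subalgebra, since $\overline{E}^{\,I}$ is the closure of $E^I$. The next
construction is the usual one for free topological algebras, cf.~\cite{AK}.

\begin{lemma}\label{l:max}
Every monad $T$ has a continuous Boolean extension $T^{\max}$ such that
$T^{\max}X$ is the free Stone $T$-algebra on $X$.
\end{lemma}
\begin{proof}
Consider the continuous maps from $X$ to Stone $T$-algebras $Z$ whose
homomorphic extension $TX\to Z$ has dense image. Since $|Z|\le2^{2^{|TX|}}$,
they form a set up to isomorphism. Let $\tau_X$ be the induced homomorphism
from $TX$ to the product of these $Z$, and let $T^{\max}X$ be the closure of
its image. This is a Stone $T$-algebra.

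Any continuous map from $X$ to a Stone $T$-algebra factors through the closure
of the subalgebra generated by its image. Hence it extends, by a projection,
to a continuous homomorphism on $T^{\max}X$, and the extension is unique by
density. So $T^{\max}$ is the monad of an adjunction. Naturality of $\tau$ and
the two laws hold on generators, hence everywhere. Finally,
$\bmu\circ\tau\colon T(T^{\max}X)\to T^{\max}X$ is the homomorphism extending
the identity. It is therefore the original structure map, and $T^{\max}$ is
continuous.
\end{proof}

\section{Extending arbitrary $\Set$-monads to BiMs}\label{s:lift}
Throughout this section $T$ is a monad on $\Set$ and $F$ is a Boolean
extension of $T$. We carry along a finite non-empty set $Q$ of states. This
does not complicate the proofs, and it provides the matrix recognisers of
Section~\ref{s:trans}.

\subsection{The monoid}
A monoid $M$ acts on $T(Q\times M)$ by the homomorphisms
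$s\mapsto ms:=T(\id\times l_m)(s)$. On the set $T_QM:=T(Q\times M)^Q$ define
\begin{equation}\label{e:prod}
(\alpha\beta)(q):=\alpha(q)\ap{m\,\beta(r)}_{(r,m)\in Q\times M}.
\end{equation}
Let $\widetilde\beta$ be the endomorphism of $T(Q\times M)$ sending
$\eta(r,m)$ to $m\beta(r)$. Then $\beta\mapsto\widetilde\beta$ is a bijection
onto the endomorphisms commuting with the action of $M$, with inverse
$e\mapsto(q\mapsto e(\eta(q,1)))$. As
$(\alpha\beta)(q)=\widetilde\beta(\alpha(q))$, the product corresponds to
composition in reverse order. Thus $T_QM$ is a monoid. A monoid morphism
$\phi$ induces a monoid morphism $T_Q\phi$, by applying $T(\id\times\phi)$ in
each coordinate.

If $Q$ is a singleton, we get the product on $TM$ used in~\cite{GPR}:
\begin{equation}\label{e:otimes}
ts=t\ap{s\ap{\eta(mn)}_n}_m .
\end{equation}
Call a monoid structure on $TM$ \emph{standard} if $\eta(m)t=Tl_m(t)$ and
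$t\eta(m)=Tr_m(t)$ for all $m\in M$ and $t\in TM$. The product
\eqref{e:otimes} is standard.

\subsection{The two actions}
For a BiM $(X,M)$ put $F_QX:=F(Q\times X)^Q$. Let $\wh\colon T_QM\to F_QX$ be
given in each coordinate by the homomorphism
\[
k:=\tau_{Q\times X}\circ T(\id\times h)\colon T(Q\times M)\to F(Q\times X).
\]
In~\cite{GPR} both actions are defined by homomorphic extension from $M$ to
$TM$, and \cite[Remark~3.5]{GPR} observes that this fails on one side in the
absence of commutativity. The remedy is to obtain the two actions by different
means.

\begin{proposition}\label{p:lift}
If $F$ is continuous, then $(F_QX,T_QM)$ is a BiM for every BiM $(X,M)$.
\end{proposition}
\begin{proof}
The closure $D$ of the image of $k$ is a subalgebra of $F(Q\times X)$. It
contains $\be(q,h(m))$ for all $q$ and $m$, hence all of $\be(Q\times X)$ by
continuity of $\be$. Therefore $D$ contains the image of $\tau_{Q\times X}$,
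which is dense. It follows that $\wh$ has dense image.

For the left action we use continuity of the operations directly. Given
$m\in M$, apply $F$ to $(q,x)\mapsto(q,mx)$ to get a continuous map
$z\mapsto mz$ on $F(Q\times X)$. Naturality of $\tau$ gives $k(ms)=m\,k(s)$.
For $\alpha\in T_QM$ and $\xi\in F_QX$ set
\[
(\alpha\xi)(q):=\alpha(q)\ap{m\,\xi(r)}_{(r,m)} .
\]
This is continuous in $\xi$. Applying $k$ to \eqref{e:prod} gives
$\wh(\alpha\beta)=\alpha\,\wh(\beta)$.

For the right action we use the monad $F$. Given $\beta\in T_QM$, the map
\[
G\colon Q\times X\to F(Q\times X),\qquad
G(r,x):=\beta(r)\ap{\be(r',xn)}_{(r',n)\in Q\times M},
\]
is continuous, and $G(r,h(m))=k(m\beta(r))$. So the homomorphisms
$G^\sharp\circ k$ and $k\circ\widetilde\beta$ agree on generators, and are
equal. The continuous map defined by $(\xi\beta)(q):=G^\sharp(\xi(q))$ thus
satisfies $\wh(\alpha)\,\beta=\wh(\alpha\beta)$.
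\end{proof}

\subsection{The characterisation}
The pair $(FX,TM)$ is always equipped with the map $\wh=\tau_X\circ Th$.

\begin{theorem}\label{t:lift}
Let $T$ be a monad on $\Set$ and $F$ a Boolean extension of $T$.
\begin{enumerate}
\item The following are equivalent: (a) for every BiM $(X,M)$, some standard
product on $TM$ makes $(FX,TM)$ a BiM; (b) $F$ is continuous. In that case the
product \eqref{e:otimes} yields an endofunctor $(X,M)\mapsto(FX,TM)$ of $\BiM$.
\item The monads $F$ and $T$ are the two components of a monad on $\BiM$ with
standard products if, and only if, $F$ is continuous and $T$ is commutative.
The product is then necessarily \eqref{e:otimes}.
\end{enumerate}
\end{theorem}
\begin{proof}
1. If $F$ is continuous, Proposition~\ref{p:lift} gives (a), and functoriality
follows from naturality of $\tau$.

Assume (a). Let $t\in TI$ and let $Z$ be an $F$-algebra, which we may take to
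be non-empty. We build a BiM in which the projections $Z^I\to Z$ are
translations. Let $W=Z^I\sqcup Z$ and $M=\{1\}\sqcup I\sqcup W$. Let $1$ be an
identity, and put
\[
xw=w,\qquad ij=i,\qquad \mathbf z\,i=\mathbf z_i,\qquad zi=z
\]
for $x\in M$, $w\in W$, $i,j\in I$, $\mathbf z\in Z^I$ and $z\in Z$.
Associativity, $(xy)v=x(yv)$, is immediate if one factor is $1$ or if $y$ or
$v$ lies in $W$. If $y,v\in I$, both sides equal $xy$, because
$xy\in I\sqcup Z$.

Let $X$ be the topological sum $\{1\}\sqcup\beta I\sqcup W$, where $\beta I$ is
the Stone-\v{C}ech compactification of the set $I$, and let $h$ be the
inclusion. Every translation of $M$ is continuous on $\{1\}\sqcup W$, and its
restriction to $I$ extends to $\beta I$ because $X$ is compact Hausdorff. Hence
$(X,M)$ is a BiM.

Regard $t$ as an element of $TM$ via the inclusion of $I$. By (a), right
multiplication by $t$ extends to a continuous map $\rho\colon FX\to FX$. For
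$\mathbf z\in Z^I$, since the product is standard,
\[
\rho(\be(\mathbf z))=\wh(\eta(\mathbf z)\,t)=\wh(Tl_{\mathbf z}(t))
=t\ap{\be(\mathbf z_i)}_i .
\]
Choose a continuous retraction $g\colon X\to Z$. Then
$t_Z(\mathbf z)=g^\sharp(\rho(\be(\mathbf z)))$, so $t_Z$ is continuous.

2. Suppose $F$ is continuous and $T$ is commutative, and use
\eqref{e:otimes}. Then $\eta_M$ is a monoid morphism. So is $\mu_M$: it
preserves the identity, and for $U,V\in TTM$,
\[
\mu(UV)=U\ap{V\ap{t\ap{ms}_m}_s}_t=U\ap{t\ap{V\ap{ms}_s}_m}_t=\mu(U)\mu(V).
\]
The two laws for $\tau$ say that $(\be_X,\eta_M)$ and $(\bmu_X,\mu_M)$ are
compatible with the maps into the spaces. They are therefore morphisms of
BiMs, and the monad laws hold componentwise.

Conversely, suppose we have such a monad. Then $F$ is continuous by item 1.
Let $(X,M)$ be a BiM and $t,s\in TM$. As the product on $TTM$ is standard,
\[
T\eta(t)\cdot\eta(s)=t\ap{\eta(\eta(m)s)}_m,\qquad
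\eta(t)\cdot T\eta(s)=s\ap{\eta(t\eta(n))}_n .
\]
The monoid morphism $\mu_M$ sends both left-hand sides to $ts$. Since the
product on $TM$ is standard too, we obtain
\begin{equation}\label{e:EH}
t\ap{s\ap{\eta(mn)}_n}_m=ts=s\ap{t\ap{\eta(mn)}_m}_n .
\end{equation}
In particular the product is \eqref{e:otimes}. Now take arbitrary $t\in TI$
and $s\in TJ$, and let $M=(I\sqcup J)^*$, with $X$ a point. The set
$T(I\times J)$ is non-empty, so some homomorphism $TM\to T(I\times J)$ sends
each $\eta(ij)$ to $\eta(i,j)$. It takes \eqref{e:EH} to the commutativity law
for $t$ and $s$.
\end{proof}

Lemmas~\ref{l:prof} and~\ref{l:max} now give the following.

\begin{corollary}\label{c:lift}
With standard products, $(X,M)\mapsto(\wT X,TM)$ is an endofunctor of $\BiM$
if, and only if, $T$ is finitely determined. It is a monad, with unit and
multiplication those of $\wT$ and $T$, if, and only if, $T$ is finitely
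determined and commutative.

Moreover, $(X,M)\mapsto(T^{\max}X,TM)$ is an endofunctor of $\BiM$ for every
monad $T$, and a monad for every commutative $T$.\qed
\end{corollary}

\begin{example}
The monads of monoids, groups, lattices and semimodules over any semiring are
finitary, so they all yield endofunctors of $\BiM$. The full powerset monad is
commutative, and has the same profinite monad as the finite powerset monad.
However, it is not finitely determined, as infinite joins in $\{0,1\}$ show.

For a commutative monad which is finitely determined but not finitary, fix a
prime $p$. Let $TI$ consist of the formal sums $\sum_ic_i\,i$ with $p$-adic
integer coefficients tending to $0$, with substitution as multiplication. A
finite algebra is annihilated by some $p^d$. Every operation is a finite
linear combination plus $p^d$ times another operation, so on that algebra it
depends on finitely many arguments.
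\end{example}

\begin{remark}\label{r:exotic}
Item 2 of Theorem~\ref{t:lift} is false if arbitrary products are allowed. Let
$W=\{1,e_1,e_2\}$ be the monoid with $we_i=e_i$ for all $w$. The monad
$T=W\times-$, with $\mu(w,(w',m))=(ww',m)$, is not commutative, and
$F=W\times-$ is a Boolean extension. Define on $W\times M$
\[
(w,m)(1,n)=(w,mn),\qquad (w,m)(e_i,n)=(e_i,n).
\]
This product is associative and natural in $M$, and its translations extend to
$W\times X$. Both $\eta$ and $\mu$ preserve it, as one sees by distinguishing
whether the first coordinates are $1$. So we do get a monad on $\BiM$.
\end{remark}

\section{Recognisers for $T$-transductions}\label{s:trans}
In this section $T$ is finitely determined, so $(\wT_QX,T_QM)$ is a BiM. When
$T=\Sm$, the monoid $T_QM$ consists of the $Q\times Q$ matrices over $\Sm M$,
as in \cite[Section~5.2]{GPR}.

A \emph{$T$-transducer} from an alphabet $A$ to an alphabet $C$ is a map
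$\delta\colon A\to T(Q\times C)^Q$. Viewing letters as words, it extends to a
monoid morphism $\delta\colon A^*\to T_Q(C^*)$. Let $Y$ be a finite
$T$-algebra. A colouring $c\colon Q\times C^*\to Y$ is \emph{recognised by $X$}
if $c(r,u)=f(r,h\phi(u))$ for a monoid morphism $\phi\colon C^*\to M$ and a
continuous $f\colon Q\times X\to Y$. The \emph{value} of $w\in A^*$ is
\[
\mathrm{val}(w):=\big(\delta(w)(q)\ap{c(r,u)}_{(r,u)}\big)_{q\in Q}\in Y^Q .
\]

\begin{theorem}\label{t:trans}
A language over $A$ is recognised by $(\wT_QX,T_QM)$ if, and only if, it is
the preimage under $\mathrm{val}$ of a subset of $Y^Q$, for some $T$-transducer
with states $Q$ and finite output alphabet, some finite $T$-algebra $Y$, and
some colouring recognised by $X$.
\end{theorem}
\begin{proof}
Let $\psi\colon A^*\to T_QM$ be a morphism and $f\colon Q\times X\to Y$ a
continuous map. For $q\in Q$ and $n\in M$ put
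$V_\psi(q,n,w):=\psi(w)(q)\ap{f(r,h(nm))}_{(r,m)}$. By \eqref{e:prod},
\begin{equation}\label{e:rec}
V_\psi(q,n,\varepsilon)=f(q,h(n)),\qquad
V_\psi(q,n,aw)=\psi(a)(q)\ap{V_\psi(r,nm,w)}_{(r,m)} .
\end{equation}
Every clopen of $\wT_QX$ is a preimage under $p_f^Q$ for a single $f$, by
cofilteredness. So the languages recognised by $\psi$ are the preimages of
subsets of $Y^Q$ under the maps $w\mapsto(V_\psi(q,1,w))_q$, for varying $Y$
and $f$. If $\psi=T_Q\phi\circ\delta$, this map is $\mathrm{val}$. This proves
the `if' direction.

For the converse, fix $\psi$, $Y$ and $f$. The finitely many operations
$\psi(a)(q)$ depend, on $Y$, only on the coordinates in $Q\times C$, for some
finite non-empty $C\subseteq M$. Choose a retraction $\pi\colon M\to C$, put
$\delta(a)(q):=T(\id\times\pi)(\psi(a)(q))$, and let $\phi\colon C^*\to M$
extend the inclusion. Set $\psi':=T_Q\phi\circ\delta$. Then $\psi'(a)(q)$ and
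$\psi(a)(q)$ induce the same operation on $Y$. Hence $V_\psi=V_{\psi'}$ by
\eqref{e:rec}.
\end{proof}

For the finite powerset monad and one state, compare~\cite{BG1}. The next
example is out of reach of commutative monads.

\begin{example}
Let $T$ be the free monoid monad, so that $Y$ is any finite monoid, and let
$C=A\times2$. Take $Q=\{1,2\}$ and the lists
\[
\delta(a)(1)=[(2,a'),(1,a)],\qquad \delta(a)(2)=[(2,a)].
\]
Then $\delta(w)(1)=[(2,w^{(1)}),\dots,(2,w^{(|w|)}),(1,w^0)]$. If $c(1,-)$ is
constantly $1$, the first coordinate of $\mathrm{val}(w)$ is the ordered
product of the colours of the $w^{(i)}$. This is a first-order monoidal
quantifier in the sense of~\cite{BIS}. With one state and $\delta(a)=[a,a']$,
the list $\delta(w)$ enumerates all markings of $w$ lexicographically, and we
obtain monadic second-order monoidal quantifiers, see~\cite{KV}.
\end{example}

If $T$ and $M$ are both commutative, then so is the monoid $TM$. This is in
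sharp contrast with the following.

\begin{proposition}\label{p:Z2}
If $T$ is the free monoid monad, then $(\wT\Z_2,T\Z_2)$ recognises exactly the
regular languages.
\end{proposition}
\begin{proof}
Here $Q$ is a singleton, and a morphism $\psi$ is a choice of words
$t_a\in\{0,1\}^*$. By \eqref{e:rec}, the pair
$v(w)=(V_\psi(0,w),V_\psi(1,w))\in Y^2$ satisfies
\[
v(w)=(x,y)\ \Longrightarrow\ v(aw)=(t_a\ap{x,y},t_a\ap{y,x}).
\]
It is computed by a finite automaton reading from right to left, so only
regular languages are recognised.

Conversely, let $\sigma\colon A^*\to N$ be a morphism to a finite monoid. Take
a prime $p\ge\max(7,|N|+4)$, and let $Y$ be the alternating group $A_p$. Put
$y=(1\,2\,\cdots\,p)$ and $x_\nu=(1\,2\,k_\nu)$, where the $k_\nu$, for
$\nu\in N$, are distinct elements of $\{4,\dots,p-1\}$. Each pair $x_\nu,y$
generates a primitive group containing a $3$-cycle, hence generates $A_p$.

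No two of the $2|N|$ pairs $(x_\nu,y)$ and $(y,x_\nu)$ are related by an
automorphism. Indeed, $x_\nu$ and $y$ have different orders. Further, an
automorphism fixing $y$ is conjugation by a power of $y$. If that power maps
$\{1,2,k_\nu\}$ to $\{1,2,k_{\nu'}\}$, it is trivial, since $1,2$ are the only
cyclically consecutive points of either set.

By a theorem of Hall~\cite{Hall}, $d$ pairwise non-automorphic generating
pairs of a finite non-Abelian simple group $Y$ form a generating pair of
$Y^d$. As $Y^d$ is finite, this pair generates it as a monoid. So there are
words $t_a$ with $t_a\ap{x_\nu,y}=x_{\sigma(a)\nu}$ and $t_a\ap{y,x_\nu}=y$ for
all $\nu$. With $f(0)=x_1$ and $f(1)=y$ we get $v(w)=(x_{\sigma(w)},y)$. Hence
$\psi$ recognises every language recognised by $\sigma$.
\end{proof}

\section{A Reutenauer theorem for all semirings}\label{s:reut}
Let $S$ be any semiring, possibly infinite and non-commutative. Let $\Sm$ be
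the monad of left $S$-semimodules, so that $\Sm M$ is the set of finitely
supported functions $M\to S$. Let $F$ be a Boolean extension of $\Sm$.

\subsection{The space $\Diamond_FX$}
For a BiM $(X,M)$, put $\Diamond_FX:=FX\times X$ and
$\Diamond M:=\Sm M\times M$. The latter is the two-sided semidirect product
\[
(f,m)(g,n)=(fn+mg,\ mn),\qquad\text{where } fn=\Sm r_n(f),\ \ mg=\Sm l_m(g),
\]
and it is mapped to $\Diamond_FX$ by $\wh\times h$. For $F=\wS$ this is the
construction of~\cite{GPR}.

\begin{proposition}\label{p:diamond}
The pair $(\Diamond_FX,\Diamond M)$ is a BiM for every BiM $(X,M)$ if, and
only if, $F$ is continuous.
\end{proposition}
\begin{proof}
Suppose $F$ is continuous. Density was shown in Proposition~\ref{p:lift}. Let
$\xi\mapsto m\xi$ and $\xi\mapsto\xi m$ be the images under $F$ of the actions
of $m$ on $X$. The translations by $(f,m)$ extend to the continuous maps
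\[
(\xi,x)\mapsto\Big(\sum_nf(n)\be(nx)+m\xi,\ mx\Big),\qquad
(\xi,x)\mapsto\Big(\xi m+\sum_nf(n)\be(xn),\ xm\Big).
\]

Conversely, let $Z$ be an $F$-algebra. Put $X=M=\{1\}\sqcup Z$, where $1$ is an
identity and $zx=z$ for $z\in Z$. This is a BiM. For $s\in S$ and $z,z'\in Z$,
\[
(s\eta(1),1)\,(\eta(z),z')=(s\eta(z')+\eta(z),\ z').
\]
Since left multiplication by $(s\eta(1),1)$ extends to $\Diamond_FX$, the map
$(z,z')\mapsto s\be(z')+\be(z)$ from $Z^2$ to $FX$ is continuous. Composing
with $g^\sharp$, for a continuous retraction $g\colon X\to Z$, shows that
$(z,z')\mapsto sz'+z$ is continuous. So addition and all scalar
multiplications are continuous on $Z$, and hence so is every operation.
\end{proof}

From now on $F$ is continuous. This includes $F=\wS$ and $F=\Sm^{\max}$, for
every $S$. We use Numakura's theorem~\cite{Num} that a topological monoid on a
Boolean space is profinite. It implies that any finitely many clopens of $FX$
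are preimages under a single continuous additive morphism onto a finite
commutative monoid.

Let $e\in F1$ be the image under $\be$ of the one-point space, and define the
Boolean algebra
\[
\CF:=\big\{\{n\in\N\mid ne\in D\}\ \big|\ D\subseteq F1\text{ clopen}\big\}.
\]

\begin{lemma}\label{l:periodic}
For any finitely many members of $\CF$, there are $t\ge0$ and $p\ge1$ such that
these members are unions of $\equiv_{t,p}$-classes, and every
$\equiv_{t,p}$-class lies in $\CF$.
\end{lemma}
\begin{proof}
Apply Numakura's theorem to the corresponding clopens, obtaining
$g\colon F1\to N$. Take for $\equiv_{t,p}$ the kernel of $n\mapsto g(ne)$.
\end{proof}

\subsection{The languages recognised by $\Diamond_FX$}
As in~\cite{GPR}, a morphism $\psi\colon A^*\to\Diamond M$ is \emph{length
preserving} if the first coordinate of each $\psi(a)$ lies in $\eta(M)$. Let
$\B_F(X,A)$ be the Boolean algebra generated by all the languages over $A$
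recognised by $\Diamond_FX$. Let $\B^{\mathrm{lp}}_F(X,A)$ be the one generated
by the languages recognised by length preserving morphisms. Both are closed
under quotients, since the languages recognised by any one morphism are.

The second half of the next theorem is \cite[Theorem~6.12]{GPR} when $S$ is
finite and commutative and $F=\wS$. The letter tests in the first half are as
in the classical block product principle, see~\cite{TT}.

\begin{theorem}\label{t:reut}
Let $S$ be a semiring, $F$ a continuous Boolean extension of $\Sm$, and
$(X,M)$ a BiM. Let $L$ range over the languages over $A\times2$ recognised by
$X$, and $P$ over $\CF$.
\begin{enumerate}
\item $\B_F(X,A)$ is generated by the languages over $A$ recognised by $X$ and
the languages $\Qu^a_P(L)$, for $a\in A$.
\item $\B^{\mathrm{lp}}_F(X,A)$ is generated by the languages over $A$
recognised by $X$ and the languages $\Qu_P(L)$.
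\end{enumerate}
\end{theorem}
\begin{proof}
A morphism $\psi\colon A^*\to\Diamond M$ is an arbitrary choice of a morphism
$\phi_0\colon A^*\to M$ and elements $f_a\in\Sm M$, with
$\psi(a)=(f_a,\phi_0(a))$. By induction on $w$, the image of $\psi(w)$ in
$\Diamond_FX$ is $(\xi(w),h\phi_0(w))$, where
\begin{equation}\label{e:xi}
\xi(w)=\sum_{i=1}^{|w|}\ \sum_{m\in M}f_{w_i}(m)\,
\be\big(h(\phi_0(w_{<i})\,m\,\phi_0(w_{>i}))\big).
\end{equation}

We first show that the proposed generators are recognised. The languages
recognised by $X$ are obtained from the second coordinate, with
$f_a=\eta(1)$. Next let $L=(h\phi)^{-1}(K)$, with $K$ clopen, and put
$\phi_0(w)=\phi(w^0)$. Let $\chi\colon X\to F1$ be $e$ on $K$ and $0$
elsewhere. If $f_b=\eta(\phi(b'))$ for all $b\in A$, then $\psi$ is length
preserving and
\[
\chi^\sharp(\xi(w))=\#\{i\mid w^{(i)}\in L\}\cdot e .
\]
As $\chi^\sharp$ is continuous, $\psi$ recognises $\Qu_P(L)$ for all $P\in\CF$.
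If instead $f_a=\eta(\phi(a'))$ and $f_b=0$ for $b\ne a$, the same computation
shows that $\psi$ recognises $\Qu^a_P(L)$.

For the converse, fix any $\psi$. Clopens of $FX\times X$ are finite unions of
clopen rectangles, and the second coordinate yields languages recognised by
$X$. By Numakura's theorem, it remains to treat the fibres of
$w\mapsto g(\xi(w))$, where $g\colon FX\to N$ is a continuous additive morphism
onto a finite commutative monoid. For $s\in S$, consider the continuous map
\[
g_s\colon X\to N,\qquad x\mapsto g(s\,\be(x)).
\]
We claim that
\begin{equation}\label{e:claim}
\{n\in\N\mid ny=y'\}\in\CF\qquad\text{whenever }y\in g_s(X)\text{ and }y'\in N.
\end{equation}
Indeed, let $j\colon1\to X$ select a point of $g_s^{-1}(y)$. The map
$F1\to N$, $z\mapsto g(s\cdot Fj(z))$, is continuous and sends $ne$ to $ny$.

Now consider the finitely many triples $(a,m,y)$ with $a\in A$, $f_a(m)\neq0$
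and $y\in g_{f_a(m)}(X)$. For each of them, let $\phi\colon(A\times2)^*\to M$
be any morphism which agrees with $\phi_0$ on unmarked letters and sends $a'$
to $m$. The language
\[
L_{a,m,y}:=(h\phi)^{-1}\big(g_{f_a(m)}^{-1}(y)\big)
\]
is recognised by $X$. Let $n_{a,m,y}(w)$ count the positions $i$ with $w_i=a$
and $w^{(i)}\in L_{a,m,y}$. Applying $g$ to \eqref{e:xi} and collecting terms,
\[
g(\xi(w))=\sum_{(a,m,y)}n_{a,m,y}(w)\,y .
\]
By \eqref{e:claim}, each summand takes a prescribed value on a language of the
form $\Qu^a_P(L_{a,m,y})$ with $P\in\CF$. The fibres of the sum are Boolean
combinations of these languages. This proves item 1.

If $\psi$ is length preserving, a single morphism $\phi$ agrees with $\phi_0$
on unmarked letters and satisfies $f_a=\eta(\phi(a'))$ for all $a$. Then
$g(\xi(w))=\sum_{y\in g_1(X)}n_y(w)\,y$, where $n_y(w)$ counts all positions
$i$ with $h\phi(w^{(i)})\in g_1^{-1}(y)$. Item 2 follows from \eqref{e:claim}
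in the same way.
\end{proof}

\subsection{The quantifiers which arise}
We now express $\CF$ in terms of $S$ alone.

\begin{theorem}\label{t:which}
Let $S$ be a semiring.
\begin{enumerate}
\item For $F=\wS$, the members of $\CF$ are the sets
$\{n\mid n\cdot1_R\in R'\}$, where $R$ is a finite quotient semiring of $S$
and $R'\subseteq R$.
\item For $F=\Sm^{\max}$, they are the sets $\{n\mid g(n\cdot1_S)\in N'\}$,
where $g$ is a morphism from $(S,+,0)$ onto a finite monoid $N$ and
$N'\subseteq N$.
\item For every continuous $F$, each member of $\CF$ has the form in item 2.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By the limit description of $\wS1$, the members of $\CF$ are the sets
$\{n\mid ny\in Y'\}$, where $Y$ is a finite semimodule, $y\in Y$ and
$Y'\subseteq Y$. The image $R$ of $S$ in the endomorphism semiring of $(Y,+)$
is finite, and $n\cdot1_R$ determines $ny$. Conversely, take $Y=R$ and
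$y=1_R$.

3. Apply Numakura's theorem to a clopen of $F1$, and precompose the resulting
morphism with the additive map $S\to F1$, $s\mapsto se$.

2. One inclusion is item 3. For the other, let $g\colon S\to N$ be given, and
note that $N$ is commutative. The additive morphisms $S\to N$ form a closed
subspace $H$ of $N^S$. With pointwise addition and $(sk)(x):=k(xs)$, this is a
Stone $\Sm$-algebra. So there is a continuous homomorphism
$\Sm^{\max}1\to H$ sending $e$ to $g$. Its composite with evaluation at $1_S$
is continuous and sends $ne$ to $g(n\cdot1_S)$.
\end{proof}

For instance, the profinite monad yields all threshold and modular quantifiers
for $S=\N$, and all modular quantifiers for $S=\Z$. For an infinite field of
characteristic $p$ it yields only trivial quantifiers, whereas $\Sm^{\max}$
yields counting modulo $p$.

\begin{corollary}\label{c:majority}
Let $S$ be a semiring, and let $F$ be any Boolean extension of $\Sm$ such that
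$\Diamond_FX$ is a BiM whenever $X$ is.
\begin{enumerate}
\item For $P\subseteq\N$, we have $P\in\CF$ if, and only if, $\Diamond_FX$
recognises $\Qu_P(L)$ whenever a BiM $X$ recognises $L$. Such a set $P$ is
ultimately periodic.
\item If $X$ is finite, then $\Diamond_FX$ recognises only regular languages.
In particular, the construction does not capture the majority quantifier.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{p:diamond}, $F$ is continuous. For $P\in\CF$, recognition
of $\Qu_P(L)$ was shown in the proof of Theorem~\ref{t:reut}, and $P$ is
ultimately periodic by Lemma~\ref{l:periodic}. For the converse, take the
trivial BiM and $A=\{a\}$. By Theorem~\ref{t:reut}, $\B_F(X,A)$ consists of the
languages $\{a^n\mid n\in P\}$ with $P\in\CF$. Since
$\Qu_P((A\times2)^*)=\{a^n\mid n\in P\}$ for every $P$, item 1 follows.

For item 2, threshold and modular quantifiers preserve regularity, so all the
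generators in Theorem~\ref{t:reut} are regular. On the other hand, the regular
property `the marked letter is $a'$' yields under the majority quantifier the
non-regular language of words over $\{a,b\}$ with more $a$'s than $b$'s.
\end{proof}

\begin{remark}
For $S=\Z$, Theorem~\ref{t:which} shows that $\{0\}\notin\CF$ for every
continuous $F$. Thus the recognition result \cite[Theorem~5.7]{GPR}, although
phrased for commutative semirings, relies on the finiteness assumption of
\cite[Section~4]{GPR}. It fails for $S=\Z$ and $k=0$, and no other Boolean
extension restores it.
\end{remark}

\subsection{The length preserving hypothesis}
It remains to decide when the two halves of Theorem~\ref{t:reut} describe the
same Boolean algebra. By Lemma~\ref{l:periodic}, either $\{0\}\in\CF$, so that
the existential quantifier is available, or all members of $\CF$ are periodic.

\begin{theorem}\label{t:lp}
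The equality $\B_F(X,A)=\B^{\mathrm{lp}}_F(X,A)$ holds for all alphabets $A$
and all BiMs $X$ with at least two points if, and only if, $\{0\}\notin\CF$.
\end{theorem}
\begin{proof}
Suppose $\{0\}\notin\CF$, and consider a generator $\Qu^a_P(L)$, where
$L=(h\phi)^{-1}(K)$. In Lemma~\ref{l:periodic} we must have $t=0$. So $P$ is a
union of residue classes modulo some $p$, and all these classes lie in $\CF$.

Let $\phi'$ agree with $\phi$ on all letters except that $\phi'(a')=\phi(a)$,
and put $L'=(h\phi')^{-1}(K)$. Let $n(w)$ and $n'(w)$ count the positions $i$
with $w^{(i)}\in L$ and $w^{(i)}\in L'$, respectively. Let $|w|_a$ be the
number of $a$'s in $w$. Then
\[
\#\{i\mid w_i=a,\ w^{(i)}\in L\}=n(w)-n'(w)+
\begin{cases}|w|_a&\text{if }w^0\in L,\\ 0&\text{otherwise.}\end{cases}
\]
By Theorem~\ref{t:reut}, the residues of $n(w)$ and $n'(w)$ modulo $p$ are
decided by languages in $\B^{\mathrm{lp}}_F(X,A)$, and so is the condition
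$w^0\in L$. The same holds for the residue of $|w|_a$. To see this, use density
to pick $m\in M$ with $h(m)\ne h(1)$, and take a clopen containing $h(m)$ but
not $h(1)$. Send $a'$ to $m$ and all other letters to $1$. The positions
counted are then exactly those labelled $a$. Hence
$\Qu_P^a(L)\in\B^{\mathrm{lp}}_F(X,A)$.

Now suppose $\{0\}\in\CF$. Let $A=\{a,b\}$ and $X=M=\{1,\ell,r\}$, where $\ell$
and $r$ are left zeros. If $\phi(a)=1$, $\phi(b)=\ell$ and $\phi(a')=r$, then
\[
A^*bA^*aA^*=\Qu^a_{\N\setminus\{0\}}(\phi^{-1}(\ell))\in\B_F(X,A).
\]
Assume this language is a Boolean combination of finitely many generators from
item 2 of Theorem~\ref{t:reut}. Take $t$ and $p$ for the sets $P$ involved, as
in Lemma~\ref{l:periodic}, and let $n\ge t+2$ be a multiple of $p$. The
language separates $u=a^nb^n$ from $v=ua^n$. We show that none of the
generators does.

Let $\phi\colon(A\times2)^*\to M$ be any morphism. The words $u^0$ and $u^{(i)}$
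all contain an unmarked $a$. So either $\phi(a)=1$, or their images are left
zeros. In both cases $\phi(v^0)=\phi(u^0)$, and $\phi(v^{(i)})=\phi(u^{(i)})$
for $i\le2n$. For the remaining $n$ positions $i$ of $v$, the element
$\phi(v^{(i)})$ is constant, and it already occurs at $n-1\geq t$ or more
positions of $u$:
\begin{itemize}
\item if $\phi(a)\ne1$, it is $\phi(a)$, which occurs at positions $2,\dots,n$;
\item if $\phi(a)=1\ne\phi(b)$, it is $\phi(b)$, which occurs at positions
$n+2,\dots,2n$;
\item if $\phi(a)=\phi(b)=1$, it is $\phi(a')$, which occurs at positions
$1,\dots,n$.
\end{itemize}
Therefore, for each subset of $M$, the numbers of positions of $u$ and of $v$
sent into it are $\equiv_{t,p}$-equivalent. No generator separates $u$ from
$v$, a contradiction.
\end{proof}

In particular, for $S=\Z_q$ and non-trivial $X$, the words `length preserving'
can be deleted from \cite[Theorem~6.12]{GPR}. For the Boolean semiring they
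cannot, and item 1 of Theorem~\ref{t:reut} gives the description valid for all
morphisms.

\section{Conclusion}
We have characterised the monads to which the construction of~\cite{GPR}
applies, and described the languages recognised by the resulting BiMs, with no
restriction on the semiring or on the morphisms. The only normalisation
imposed in Theorem~\ref{t:lift} is that $M$ act on $TM$ by translations.
Remark~\ref{r:exotic} shows that it cannot be omitted, and we have not
classified the non-standard extensions. Nor have we addressed the effect of
these constructions on ultrafilter equations, which is raised in~\cite{GPR}.
By Corollary~\ref{c:majority}, a treatment of majority along these lines has to
use spaces, such as those of~\cite{BG2}, which do not come from a Boolean
extension of a semimodule monad.

\end{document}
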